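\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\rr}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Ave}{Ave}

\title{Model-free confidence balls for spectral projectors\\ of covariance operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be a sample from a centered sub-Gaussian law in a separable Hilbert space, with covariance $\Sigma$. The coordinates may be dependent. Let $P$ be the spectral projector of an isolated group of eigenvalues of $\Sigma$, and let $\hat P$ be its empirical version. Under a nondegeneracy condition, we construct statistics $\hat T$ and $\hat V$ such that
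$$
\frac{\|\hat P-P\|_2^2-\hat T}{|\hat V|^{1/2}}\Longrightarrow N(0,1)
$$
whenever $\|\Sigma\|_2/\|\Sigma\|_\infty\to\infty$ and the effective rank $\rr(\Sigma)$ is at most a small constant times $n$. If $\rr(\Sigma)=o(n)$, a bootstrap gives the law of the numerator with no condition on the growth of $\|\Sigma\|_2/\|\Sigma\|_\infty$. Both results yield asymptotically exact confidence balls centered at $\hat P$. The error of $\hat T$ is $O_\PP(\sqrt{\rr(\Sigma)}/n)$, which is minimax optimal. This solves a problem that Koltchinskii and Lounici posed for Gaussian data.
\end{abstract}

\noindent\textit{AMS subject classification:} 62H25, 62G15.\\
\textit{Keywords:} principal component analysis, spectral projectors, effective rank, loss estimation, $U$-statistics, normal approximation, bootstrap.

\section{Introduction}

Let $X,X_1,\dots,X_n$ be i.i.d.\ centered random vectors with law $F$ in a separable Hilbert space $\HH$. Put $W_i=X_i\otimes X_i$, $\Sigma=\E W_1$ and $\hat\Sigma=n^{-1}\sum_iW_i$. Let $P$ be the spectral projector of a group of $m$ consecutive eigenvalues of $\Sigma$, and let $\hat P$ be that of the corresponding eigenvalues of $\hat\Sigma$. The loss of principal component analysis (PCA) is
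$$T:=\|\hat P-P\|_2^2.$$
An upper confidence bound for $T$ is the same thing as a confidence ball for $P$ centered at $\hat P$. The aim of this paper is to construct such balls without a model for $F$, in a range that includes dimensions proportional to $n$. Two parameters describe the size of the problem.

\begin{definition}
The effective rank of $\Sigma$ is $\rr=\rr(\Sigma):=\tr(\Sigma)/\|\Sigma\|_\infty$. We also put $\bb=\bb(\Sigma):=\|\Sigma\|_2/\|\Sigma\|_\infty$, so that $1\le\bb^2\le\rr$.
\end{definition}

Suppose that $m$ is bounded and that the spectral gap is comparable to $\|\Sigma\|_\infty$. For Gaussian $X$ and a single, possibly multiple, eigenvalue, Koltchinskii and Lounici \cite{KL} proved that $n(T-\E T)/B$ is asymptotically standard normal, for an explicit $B\asymp\bb$, provided that
\begin{equation}\label{KLcond}
\bb\to\infty\quad\text{and}\quad\rr=o(\bb\sqrt n).
\end{equation}
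Since $\E T$ and $B$ are unknown, this does not give confidence sets, and they asked for a data-driven version \cite[Section 6]{KL}. The difficulty is that $\E T$, which is of order $\rr/n$, has to be estimated to within $\bb/n$. Their partial answer \cite{KLnew} treats $m=1$ under (\ref{KLcond}). It uses three independent Gaussian samples and has a limit of Cauchy type.

Later work has followed two lines. The first uses resampling: the bootstrap of Naumov, Spokoiny and Ulyanov \cite{NSU}, the Bayesian procedure of Silin and Spokoiny \cite{SS}, and the results of Jirak and Wahl \cite{JW}, which allow non-Gaussian data and small gaps. These papers replace $\hat P-P$ by its linear term. In the present setting the bound on the resulting error in $T$ is at best $(\rr/n)^{3/2}$. This is small compared with $\bb/n$ only if $\rr=o(\sqrt n)$. See also \cite{EP} on failures of the ordinary bootstrap in high dimensions.

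The second line uses random matrix theory \cite{Paul,BDWW,YZ}; see also \cite{HHY} on fluctuations of the $\sin\Theta$ distance. It reaches proportional dimensions by means of structure, typically that $X$ is a linear image of independent variables. Without such structure, $\Sigma$ does not determine the risk of PCA even to first order. For example, multiply $X$ by an independent bounded scalar $\tau$ with $\E\tau^2=1$. This preserves $\Sigma$ but multiplies the leading term of $\E T$ by $\E\tau^4$.

We assume only that $X$ is sub-Gaussian and that the linear term of $\hat P-P$ is nondegenerate (Assumption \ref{ass}). We construct statistics $\hat T$ and $\hat V$ from the same sample as $\hat P$ and prove three results, where $c_0>0$ is a constant.
\begin{enumerate}
\item If $\rr\le c_0n$, then $T-\hat T=O_\PP(v_n)$, where $\bb/n\lesssim v_n\lesssim\sqrt\rr/n$. For Gaussian data $v_n=B/n$ (Theorem \ref{th:loss}).
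\item If $\rr\le c_0n$ and $\bb\to\infty$, then
\begin{equation}\label{main}
\sup_{x\in\mathbb R}\Bigl|\PP\Bigl\{\|\hat P-P\|_2^2\le\hat T+x|\hat V|^{1/2}\Bigr\}-\Phi(x)\Bigr|\to0,
\end{equation}
where $\Phi$ is the standard normal distribution function (Theorem \ref{th:normal}).
\item If $\rr=o(n)$, a bootstrap consistently estimates the law of $T-\hat T$, whether or not that law is close to normal (Theorem \ref{th:boot}).
\end{enumerate}
Thus the second condition in (\ref{KLcond}) is replaced by $\rr\le c_0n$, under which PCA need not be consistent. The first condition is not needed when $\rr=o(n)$. In both cases the squared radius of the ball is within $O_\PP(v_n)$ of the true loss. Proposition \ref{pr:lower} shows that this accuracy cannot be improved in general.

Confidence balls based on an estimate of the loss go back at least to \cite{BD,RV}. Our estimate combines polynomial approximation of logarithmic degree with unbiased estimation, a device used in \cite{LNS}. Kong and Valiant \cite{KV1,KV2} estimated polynomials in $\Sigma$ by products over distinct observations. For smooth functionals, Chang and Kuchibhotla \cite{CK} use $U$-statistics of logarithmic order and reach dimension $o(n/\log^2n)$. Chen, Liu and Mukherjee \cite{CLM} and Lu \cite{Lu} treat regression functionals in proportional dimensions.

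Our target is random, and our argument has two main ingredients. The first is an exact expansion of the estimation error in which the fluctuations of the loss itself cancel (Lemma \ref{lem:exp}). The second is a moment inequality for sums of chains of inner products (Lemma \ref{lem:chain}). It shows that the $k!$ orderings of a chain of $k$ observations are nearly orthogonal, even when the coordinates are dependent. This is what avoids logarithmic losses in the dimension.

Throughout, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the nuclear, Hilbert--Schmidt and operator norms, and $\|\cdot\|_{L_\mu}$ is the moment norm of order $\mu$. Inner products of vectors and of operators are both written $\ip\cdot\cdot$ and are extended bilinearly to complex arguments. We put $(n)_k=n(n-1)\cdots(n-k+1)$. The constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on the number $\kappa$ in Assumption \ref{ass}. Constants in $O(\cdot)$ may also depend on parameters declared to be fixed.

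\section{Preliminaries}

\subsection{Assumptions and bounds on the operator norm}

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\Sigma$, padded with zeros, and put $\sigma_0=\infty$. Restricting $\HH$ to the closure of the range of $\Sigma$, we may assume that the eigenvectors $e_j$ form an orthonormal basis. For $\Delta=\{j_1,\dots,j_2\}$ let
$$
m=|\Delta|,\qquad P=\sum_{j\in\Delta}e_j\otimes e_j,\qquad
\bar g=(\sigma_{j_1-1}-\sigma_{j_1})\wedge(\sigma_{j_2}-\sigma_{j_2+1}).
$$
Define $\hat\sigma_j$, $\hat P$ and $\hat g$ in the same way from $\hat\Sigma$, with $\hat P=0$ if $\hat g=0$.

\begin{assumption}\label{ass}
For some $\kappa\ge1$:
\begin{enumerate}
\item[(a)] $\|\ip Xu\|_{L_\mu}\le\kappa\sqrt\mu\,\|\ip Xu\|_{L_2}$ for all $u\in\HH$ and $\mu\ge2$;
\item[(b)] $m\le\kappa$ and $\|\Sigma\|_\infty\le\kappa\bar g$;
\item[(c)] $\|\Sigma\|_\infty\le\kappa\|(I-P)\Sigma\|_2$, and $\|\Sigma^{1/2}\Lambda\Sigma^{1/2}\|_2\le\kappa\|\ip{\Lambda X}X\|_{L_2}$ whenever $\Lambda=(I-P)\Lambda P$.
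\end{enumerate}
\end{assumption}

Condition (b) is the one in \cite[Theorem 6]{KL}. The first part of (c) is automatic when $\bb$ is large. The second part holds with $\kappa=1$ for Gaussian vectors, for vectors with independent Karhunen--Lo\`eve coefficients, and for scale mixtures of these.

\emph{From now on Assumption \ref{ass} is in force, $\rr\le c_0n$ for a sufficiently small $c_0=c_0(\kappa)>0$, and $n\ge n_0(\kappa)$.} In limit statements $F$ and $\Delta$ may depend on $n$ arbitrarily, with $\kappa$ fixed. All our statistics are scale invariant, so we assume $\|\Sigma\|_\infty=1$.

By \cite[Theorem 9]{KLop}, for every sample size $n$ and every $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{op}
\|\hat\Sigma-\Sigma\|_\infty\lesssim\sqrt{\frac{\rr+t}n}+\frac{\rr+t}n .
\end{equation}
Hence $\Omega:=\{\|\hat\Sigma-\Sigma\|_\infty\le\bar g/32\}$ has probability at least $1-e^{-cn}$. For complex vectors $a$, complex operators $A$ and $\mu\ge2$ we have
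\begin{equation}\label{mom}
\begin{gathered}
\|\ip Xa\|_{L_\mu}\lesssim\sqrt\mu\,\|\Sigma^{1/2}a\|,\qquad
\|\ip{X_1}{AX_2}\|_{L_\mu}\lesssim\mu\bb\|A\|_\infty,\\
\|\ip X{AX}\|_{L_\mu}\lesssim(\rr+\mu)\|A\|_\infty .
\end{gathered}
\end{equation}
The second bound follows by using the first twice, together with Minkowski's inequality and $\|\Sigma^{1/2}A\Sigma^{1/2}\|_2\le\bb\|A\|_\infty$. The third follows from (\ref{op}) with $n=1$.

\subsection{Perturbation theory}

Let $\Gamma_0,\Gamma_1,\Gamma_2$ be the closed curves at distance $\bar g/8$ from the intervals $[0,\sigma_{j_2+1}]$, $[\sigma_{j_2},\sigma_{j_1}]$ and $[\sigma_{j_1-1},\sigma_1]$. The last one is omitted if $j_1=1$. Let $\Gamma$ be their union, let $\chi$ be the indicator of $\Gamma_1$, and write $\oint$ for $(2\pi i)^{-1}\int_\Gamma$.

If $S$ is symmetric and $\|S-\Sigma\|_\infty\le\bar g/16$, then $G_S(z)=(z-S)^{-1}$ satisfies $\|G_S\|_\infty\lesssim1$ on $\Gamma$. For a polynomial $q$ and any bounded $H$,
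\begin{equation}\label{neumann}
q(S+H)=\sum_{s=0}^{\deg q}\oint q(z)\,G_S(HG_S)^s\,dz .
\end{equation}
This is the Neumann series when $H$ is small, and both sides are polynomials in $H$. With $G=G_\Sigma$, the derivatives of $q$ as an operator function are therefore
\begin{equation}\label{der}
q^{(l)}(\Sigma)[H_1,\dots,H_l]=\sum_{\pi}\oint q(z)\,GH_{\pi_1}G\cdots H_{\pi_l}G\,dz,
\end{equation}
where $\pi$ runs over permutations. Replacing $q$ by $\chi$ gives the derivatives $P',P'',\dots$ of the spectral projector. We have $P'[\Sigma]=0$, and differentiating $\|P\|_2^2=m$ gives
\begin{equation}\label{proj}
\ip P{P'[H]}=0,\qquad\ip P{P''[H_1,H_2]}=-\ip{P'[H_1]}{P'[H_2]}.
\end{equation}
Define $Z(x)=P'[x\otimes x]$ and
$$
h(x,y)=\ip{Z(x)}{Z(y)},\quad\ell(x)=\ip{\E\hat P}{Z(x)},\quad B^2=2\|h\|_{L_2}^2,\quad
v_n^2=\frac{B^2}{n^2}+\frac{4\|\ell\|_{L_2}^2}n .
$$

\begin{lemma}\label{lem:lh}
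$B\asymp\bb$ and $\|\ell\|_{L_2}\lesssim\sqrt{\rr/n}$. For fixed $\mu$, $\|h\|_{L_\mu}=O(\bb)$ and $\|\ell\|_{L_\mu}=O(\|\ell\|_{L_2})$.
\end{lemma}

\begin{proof}
For $j\in\Delta$ let $C_j=\sum_{i\notin\Delta}(\sigma_j-\sigma_i)^{-1}e_i\otimes e_i$. Then $Z=\zeta+\zeta^*$ with $\zeta(x)=\sum_{j\in\Delta}\ip x{e_j}\,C_jx\otimes e_j$, and
$$h(x,y)=2\ip{\zeta(x)}{\zeta(y)}=2\sum_{j\in\Delta}\ip x{e_j}\ip y{e_j}\ip{C_jx}{C_jy}.$$
The upper bounds for $h$ follow from (\ref{mom}). By (c), the covariance operator of $\zeta(X)$ dominates $\kappa^{-2}$ times the diagonal operator with entries $\sigma_i\sigma_j/(\sigma_i-\sigma_j)^2$, $i\notin\Delta$, $j\in\Delta$. Its Hilbert--Schmidt norm equals $\|h\|_{L_2}/2$. Since $\sigma_j\ge\bar g$ for $j\in\Delta$, we get $B\gtrsim\|(I-P)\Sigma\|_2\gtrsim\bb$.

By (\ref{proj}), $\ell(x)=2\ip{\Lambda x}x$ with $\Lambda=\sum_{j\in\Delta}C_j(\E\hat P-P)e_j\otimes e_j$. Hence, by (\ref{mom}) and (c), $\|\ell\|_{L_\mu}=O(\|\Sigma^{1/2}\Lambda\Sigma^{1/2}\|_2)=O(\|\ell\|_{L_2})$. Finally, $\|\Lambda\|_2\lesssim\E\|\hat P-P\|_\infty\lesssim\E\|\hat\Sigma-\Sigma\|_\infty\lesssim\sqrt{\rr/n}$.
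\end{proof}

\subsection{$U$-statistics}

A \emph{polynomial functional} of degree at most $K$ is a map $\Psi(F)=\int\varphi\,dF^{\otimes K}$. Here $F$ ranges over all laws with finite moments, not necessarily centered, and $\varphi$ has polynomial growth. For $K\le n$, let $U[\Psi]$ be the average of $\varphi$ over all $K$-tuples of distinct observations. By \cite{Halmos}, it is the only symmetric statistic that is unbiased for $\Psi(F)$ under all finitely supported $F$.

Write $\Psi^{(k)}(F)[\nu_1,\dots,\nu_k]$ for the derivative along signed measures $\nu_i$ of total mass zero, and abbreviate it to $\Psi^{(k)}(X_I)$ when the directions are $\delta_{X_i}-F$, $i\in I$. Hoeffding's decomposition reads
\begin{equation}\label{hoef}
U[\Psi]=\Psi(F)+\sum_{k\ge1}\frac1{(n)_k}\sum_{|I|=k}\Psi^{(k)}(X_I).
\end{equation}
The kernels are \emph{canonical}, that is, centered in each variable. The terms are orthogonal, and the $k$-th has variance $\|\Psi^{(k)}\|_{L_2}^2/(k!\,(n)_k)$.

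We use Finner's inequality \cite{Finner}. Let each $f_e$ depend on some of a family of independent variables. If, for every variable, the sum of $1/\mu_e$ over the $f_e$ depending on it is at most $1$, then $\E\prod_e|f_e|\le\prod_e\|f_e\|_{L_{\mu_e}}$.

For a kernel $f$ of $k\ge2$ variables, split the variables into two nonempty groups and regard $f$ as an integral operator between the two $L_2$ spaces. Let $\|f\|_*$ be the largest norm of such an operator. Note that $\|f\|_*\le\|f\|_{L_2}$. The next lemma is a version of classical results \cite{DM,deJong}.

\begin{lemma}\label{lem:mom}
Fix $K$. For each $n$, let $Y_1,\dots,Y_n$ be i.i.d., and let $f_1,\dots,f_K$ be symmetric canonical kernels with $\|f_k\|_{L_\mu}=O(1)$ for every fixed $\mu$. Put
$$\xi_n=\sum_{k\le K}n^{-k/2}\sum_{|I|=k}f_k(Y_I),\qquad Q_n=\sum_{k\le K}\frac{\mathcal I_k(f_k)}{k!},$$
where $\mathcal I_k$ is the multiple Wiener integral whose control measure is the law of $Y_1$.
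\begin{enumerate}
\item Each fixed mixed moment of several statistics of the form $\xi_n$ differs by $o(1)$ from the same moment of the corresponding $Q_n$.
\item If $\|f_k\|_*\to0$ for $k\ge2$ and $\E\xi_n^2\to\sigma^2$, then $\xi_n\Rightarrow N(0,\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the moment according to the partition of the kernel arguments into blocks of equal indices. A partition with a singleton contributes zero. Any other partition with a block of size at least three contributes $O(n^{-1/2})$, by H\"older's inequality. Pairings have weight $1+o(1)$, and their sum is the diagram formula for Wiener integrals. This proves the first claim.

Suppose that a pairing has a connected component with at least three kernels. The component contains kernels $f,f'$ whose common variables form a nonempty proper subset of those of $f$. Integrating these variables out gives a function of $L_2$ norm at most $\|f\|_*\|f'\|_{L_2}$. By Finner's inequality with exponents $2$, the pairing contributes $o(1)$. The pairings in which all components have two kernels give the normal moments.
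\end{proof}

\section{An estimator of the loss of empirical spectral projectors}

When $\hat g>0$ we have $T=2m-2\ip{\hat P}P$. We approximate both projectors by polynomials. For a real polynomial $q(x)=\sum_{s\ge1}q_sx^s$ and $\Sigma_F=\int x\otimes x\,dF$, put
$$
M(F)=\E_Fq(\hat\Sigma),\qquad\Pi(F)=q(\Sigma_F),\qquad\hat R_q=U\bigl[\ip M\Pi\bigr].
$$
With $n$ held fixed, $M$ and $\Pi$ are polynomial functionals of degree at most $\deg q$. Explicitly,
$$
\hat R_q=\sum_{s,l}\frac{q_sq_l}{n^s}\sum_{i_1,\dots,i_s}\ \Ave_{k_1,\dots,k_l}\tr\bigl(W_{i_1}\cdots W_{i_s}W_{k_1}\cdots W_{k_l}\bigr),
$$
where the average is over tuples of distinct indices outside $\{i_1,\dots,i_s\}$.

The polynomial is chosen from the data. Let $a_-=\hat\sigma_{j_2}-\hat g/2$, $a_+=\hat\sigma_{j_1}+\hat g/2$, $\lambda^2=100\,\hat g^{-2}\log n$ and $\hat d=\lceil17\lambda^2\hat\sigma_1^2\rceil$. Define
$$
f(z)=\frac\lambda{\sqrt\pi}\int_{a_-}^{a_+}e^{-\lambda^2(z-x)^2}dx,\qquad
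\hat p(z)=\sum_{s=1}^{\hat d}\frac{f^{(s)}(0)}{s!}z^s,\qquad
\hat T:=2m-2\hat R_{\hat p}.
$$
Set $\hat p=0$ if $\hat g=0$ or $\hat d>n/10$. The construction does not use $\kappa$.

The analysis of $\hat T$ rests on an exact formula for $D_q:=\hat R_q-\ip{q(\hat\Sigma)}{q(\Sigma)}$.

\begin{lemma}\label{lem:exp}
We have $D_q=\sum_{k\ge1}(n)_k^{-1}\sum_{|I|=k}\psi_k(X_I)$, where
\begin{equation}\label{psi}
\psi_k(F)[\nu_1,\dots,\nu_k]=\sum_{J\subsetneq\{1,\dots,k\}}\bigl\langle M^{(|J|)}(F)[\nu_J],\ \Pi^{(k-|J|)}(F)[\nu_{J^c}]\bigr\rangle
\end{equation}
and $\psi_k(X_I)$ is its value at the directions $\delta_{X_i}-F$, $i\in I$.
\end{lemma}

\begin{proof}
By uniqueness, $q(\hat\Sigma)=U[M]$. Apply (\ref{hoef}) to $M$ and to $\ip M\Pi$, and use Leibniz's rule. The terms in which all derivatives fall on $M$ add up to $\ip{q(\hat\Sigma)}{q(\Sigma)}$.
\end{proof}

Next we remove the randomness of $\hat p$. Let $d=\lceil C\log n\rceil$, with $C$ so large that $\hat d\le d$ on $\Omega$. Let $\mathcal P$ be the space of real polynomials of degree at most $d$ that vanish at $0$, normed by $\|q\|_\Gamma=\max_\Gamma|q|$. Call $q\in\mathcal P$ \emph{good} if $|q-\chi|\le\eta:=n^{-5}$ on $\Gamma$. Let $p$ be the deterministic polynomial obtained by applying the above construction to $\Sigma$ instead of $\hat\Sigma$.

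\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item $p$ is good. On $\Omega$, $\hat p$ is good and $|T-\hat T-2D_{\hat p}|\lesssim n^{-4}$.
\item Let $\Xi$ be a random homogeneous polynomial of degree $2$ or $4$ on $\mathcal P$, and let $\mu\in\{1,2\}$. If $\|\Xi(q)\|_{L_\mu}\lesssim n$ for all deterministic $q$ with $\|q\|_\Gamma\le1$, then $\|(\Xi(\hat p)-\Xi(p))1_\Omega\|_{L_\mu}\lesssim n^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega$, Weyl's inequality gives $|\hat g-\bar g|\le\bar g/16$. For $z\in\Gamma\cup\{0\}$ it also gives $|\operatorname{Re}z-a_\pm|\ge5\bar g/16$, while $|\operatorname{Im}z|\le\bar g/8$. The Gaussian tail bound shows that $\max_\Gamma|f-\chi|$ and $|f(0)|$ are at most $\exp(-21\lambda^2\bar g^2/256)\le n^{-7}$.

Moreover, $|f(z)|\le e^{\lambda^2|z|^2}$, and $|z|\le1.2\,\hat\sigma_1$ on $\Gamma$. Cauchy's estimates on the circle of radius $4\hat\sigma_1$ bound the Taylor remainder on $\Gamma$ by $\exp(16\lambda^2\hat\sigma_1^2-\hat d)\le n^{-100}$. Thus $\hat p$ is good, and the same argument applies to $p$.

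For good $q$, apply the maximum principle to $q(z)/z$ inside $\Gamma_0$ and $\Gamma_2$, and to $q-1$ inside $\Gamma_1$. This gives $\|q(\Sigma)-P\|_1\lesssim\eta\rr$ and, on $\Omega$, $\|q(\hat\Sigma)-\hat P\|_\infty\lesssim\eta$. The first claim follows.

By Auerbach's lemma, $\mathcal P$ has a basis of $d$ unit vectors in which all coordinates of every $q$ are bounded by $\|q\|_\Gamma$. By polarization, the at most $d^4$ coefficients of $\Xi$ in this basis have $L_\mu$ norms $\lesssim n$. On $\Omega$, the coordinates of $p$ and $\hat p$ are bounded by $2$ and differ by at most $2\eta$. This gives the bound $C\eta d^4n\lesssim n^{-3}$.
\end{proof}

\section{Moment inequalities}

The goal of this section is the following bound on the accuracy of $\hat T$.

\begin{theorem}\label{th:loss}
Under Assumption \ref{ass}, if $\rr\le c_0n$ and $n\ge n_0$, then $\PP(\Omega)\ge1-e^{-cn}$ and
$$
\E\,\bigl(\|\hat P-P\|_2^2-\hat T\bigr)^21_\Omega\lesssim v_n^2\lesssim\frac{\rr}{n^2}.
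$$
\end{theorem}

In particular, the loss can be estimated at the rate $n^{-1/2}$ when $\rr\asymp n$, although the loss itself is then of order one.

All our results follow from bounds on the summands in (\ref{psi}). For $j\ge0$, $l\ge1$ and $k=j+l$, put
$$
\gamma_{j,l}(X_1,\dots,X_k)=\bigl\langle M^{(j)}(X_1,\dots,X_j),\ q^{(l)}(\Sigma)[H_{j+1},\dots,H_k]\bigr\rangle,\qquad H_i=W_i-\Sigma .
$$
For $q\in\mathcal P$ this vanishes unless $j,l\le d$. Let
$$\eps=\frac{\rr+(2d)^{32}}n .$$
We can make $\eps$ as small as needed by the choice of $c_0$ and $n_0$.

\begin{theorem}\label{th:kernel}
The following bounds hold, and they remain true if some of the $H_i$ are replaced by $W_i$.
\begin{enumerate}
\item Let $q=p$ and $k\ge2$. Then $Y=\gamma_{j,l}$ satisfies
\begin{equation}\label{k1}
\|Y\|_{L_2}^2\le C^kk!\,\bb^2(n\eps)^{k-2},
\end{equation}
and, for fixed $k$ and $\mu$, as $n\to\infty$,
\begin{equation}\label{k2}
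\|Y\|_{L_\mu}=O(\bb^{k-1}),\qquad\|Y\|_*=O(\bb^{k-5/4}).
\end{equation}
\item Let $q=p$. Then $\|\gamma_{0,1}-\ell\|_{L_\mu}=O(n^{-4})$ for fixed $\mu$, and
$$\|\gamma_{1,1}-h\|_{L_2}+\|\gamma_{0,2}+h\|_{L_2}\lesssim\sqrt\eps\,\bb .$$
\item If $q\in\mathcal P$ and $\|q\|_\Gamma\le1$, then $\|\gamma_{j,l}\|_{L_2}^2\le n^2C^kk!\,(n\eps)^{k-1}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

The main step is the next lemma. The triangle inequality would give $(k!)^2$ in place of $k!$ in (\ref{k1}). For $k\asymp\log n$ and $\bb^2\asymp n$, that loss would exceed every power of $n$.

\begin{lemma}\label{lem:chain}
Let $2\le k\le2d$. Consider the words $w=(w_1,\dots,w_s)$, $s\le2d$, in the alphabet $\{1,\dots,k\}$ that use every letter. To each word attach deterministic complex vectors $a,a'$ and operators $A_i$, which may depend on $w$, such that $\|\Sigma^{1/2}a\|$, $\|\Sigma^{1/2}a'\|$ and $\|A_i\|_\infty$ are $\lesssim1$. Put
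$$
Y_w=n^{k-s}\ip a{X_{w_1}}\ip{X_{w_1}}{A_1X_{w_2}}\cdots\ip{X_{w_{s-1}}}{A_{s-1}X_{w_s}}\ip{X_{w_s}}{a'}.
$$
Then $Y=\sum_wY_w$ satisfies (\ref{k1}) and (\ref{k2}).
\end{lemma}

\begin{proof}
Call a factor $\ip{X_i}{AX_j}$ an \emph{edge} if $i\ne j$ and a \emph{loop} if $i=j$. Call the two outer factors \emph{ends}. Merging equal neighboring letters of $w$ gives a \emph{reduced word} $\bar w$, whose length we write as $k+u$. Then $w$ has $k+u-1$ edges and $t=s-k-u$ loops. Attach a factor $1/n$ to each loop, which leaves $n^{-u}$ in front of $Y_w$. By (\ref{mom}), each loop now has $L_{32d}$ norm at most $\rho:=C(\rr+d)/n\le1/2$.

\emph{Step 1: a refinement of Finner's inequality.} Consider any product $\prod_ef_e$ of edges, loops and ends. Choose exponents $\mu_e$ whose reciprocals sum to at most $1/2$ at each variable. Let $\mathcal M$ be a set of disjoint edges such that no other factor depends on two of the variables covered by $\mathcal M$. We claim that
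\begin{equation}\label{match}
\Bigl|\E\prod_ef_e\Bigr|\le\prod_{e\in\mathcal M}\|A_e\|_\infty\prod_{e\notin\mathcal M}\|f_e\|_{L_{\mu_e}}.
\end{equation}
Condition on the uncovered variables. The expectation then factorizes over the edges of $\mathcal M$. Since $\|\Sigma\|_\infty=1$, each factor satisfies
$$
\bigl|\E\,\varphi(X_i)\ip{X_i}{AX_j}\varphi'(X_j)\bigr|=\bigl|\ip{\E\varphi(X)X}{A\,\E\varphi'(X)X}\bigr|\le\|A\|_\infty\|\varphi\|_{L_2}\|\varphi'\|_{L_2}.
$$
By H\"older's inequality, $\|\varphi\|_{L_2}$ is at most the product of the $L_{\mu_e}$ norms, in the variable $X_i$, of the other factors at $i$. The same holds for $\varphi'$. Finner's inequality in the uncovered variables now gives (\ref{match}). Compared with (\ref{mom}), each edge of $\mathcal M$ saves a factor $\bb$.

\emph{Step 2: a pair of words.} Take $w,w'$ with parameters $(u,t)$ and $(u',t')$, and put $v=u+u'$. Call a letter \emph{light} if it occurs exactly once in each of $\bar w$ and $\bar w'$, and \emph{heavy} otherwise. Heavy letters occupy at most $3v$ positions in the two reduced words. Hence at most $6v$ edges and ends involve a heavy letter.

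Give these factors and all loops the exponent $32d$, and give the other factors the exponent $16$. There are at most $8d$ factors in $Y_w\overline{Y_{w'}}$, and a light letter belongs to exactly four edges and ends. So the exponents are admissible in Step 1.

Let $x$ be the number of steps of $\bar w'$ whose two letters are nowhere adjacent in $\bar w$. At least $x-6v$ of these steps join two light letters. Call such edges \emph{candidates}. No other edge of either word joins the same two letters as a candidate.

Select a candidate, discard all candidates that meet its endpoints or their neighbors, and repeat. Each selection concerns at most $8$ letters, and each letter belongs to at most two candidates. We obtain a set $\mathcal M$ as in Step 1 with $16|\mathcal M|\ge x-6v$. Put $\theta=k\wedge\bb^{1/16}$, so that $1\le\theta\le2d$ and
$$\bb^{-|\mathcal M|}\le\theta^{-16|\mathcal M|}\le\theta^{-x}(2d)^{6v}.$$
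The two words have $2k-2+v$ edges in all. Hence (\ref{mom}) and (\ref{match}) yield
\begin{equation}\label{pair}
|\E Y_w\overline{Y_{w'}}|\le C^k\,\bb^{2k-2}\Bigl(\frac{Cd^{12}\bb}n\Bigr)^{v}\rho^{t+t'}\theta^{-x}.
\end{equation}

\emph{Step 3: summation.} Summing $\rho^{t+t'}$ over all ways of inserting loops gives at most $(1-\rho)^{-2k-v}\le2^{2k+v}$. Now fix $u,u'$. There are at most $2^{k+u}k!\,k^u$ words $\bar w$: choose the positions of the first occurrences, their order, and the remaining letters.

Given $\bar w$, build $\bar w'$ from left to right. There are $k$ choices for its first letter and at most $2^{k+u'}$ choices for the set of its heavy positions. After each of the at most $3v$ heavy positions there are at most $k$ choices. A light letter has at most two neighbors in $\bar w$, and any other successor carries the weight $1/\theta$. So the choices after a light position have total weight at most $2+k/\theta\le3k/\theta$. Therefore
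$$\sum_{\bar w'}\theta^{-x}\le C^k(k/\theta)^k(Cd^4)^v .$$
Combining this with (\ref{pair}), we get
$$
\E|Y|^2\le C^kk!\,\bb^{2k-2}(k/\theta)^k\sum_{u,u'\ge0}\Bigl(\frac{Cd^{17}\bb}n\Bigr)^{u+u'}.
$$
The last sum is at most $4$, because $\bb\le\sqrt n$. Also $\bb^2k/\theta\le\bb^2\vee k^{32}\le n\eps$ and $(k/\theta)^2\le4^k$. This proves (\ref{k1}).

\emph{Step 4: fixed $k$.} For a single word, treat the repeated letters of $\bar w$ as heavy and multiply the above exponents by $\mu$. Finner's inequality gives
\begin{equation}\label{single}
\|Y_w\|_{L_\mu}\le C_\mu^k\,\bb^{k-1}\Bigl(\frac{C_\mu d^6\bb}n\Bigr)^u\Bigl(\frac{C(\rr+\mu d)}n\Bigr)^t .
\end{equation}
There are at most $k^{k+u}$ reduced words with a given $u$, so summation proves the first bound in (\ref{k2}). It also shows that the words with $u\ge1$ contribute $O(\bb^kd^6/n)=O(\bb^{k-5/4})$ in $L_2$.

Let $u=0$. Split the variables into two nonempty groups $y,z$, and let $y',z'$ be independent copies. The fourth power of the corresponding operator norm of $Y_w$ is at most
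$$\E\,Y_w(y,z)\overline{Y_w(y',z)}\,Y_w(y',z')\overline{Y_w(y,z')}.$$
Some edge of the first factor joins $y$ to $z$, and no other edge in the product joins the same two variables. Apply (\ref{match}) with $\mathcal M$ consisting of this edge, with exponent $32d$ for loops and $16$ otherwise. The expectation is at most $C^k\bb^{4k-5}\rho^{4t}$. Taking fourth roots and summing over $w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Let $S$ be $n^{-1}$ times a sum of $n-j$ new independent copies of $W_1$. Let $Q$ be the sum of those monomials in the expansion of $q(S+n^{-1}\sum_{i\le j}W_i)$ that contain each of $W_1,\dots,W_j$. Then $M^{(j)}(X_1,\dots,X_j)$ is obtained from $(n)_jQ$ by averaging over $S$ and centering in $X_1,\dots,X_j$. Centering in a variable does not increase $\|\cdot\|_{L_2}$ or $\|\cdot\|_*$, and it at most doubles $\|\cdot\|_{L_\mu}$. So it suffices to bound
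$$K=(n)_j\tr\bigl(Q\,q^{(l)}(\Sigma)[W_{j+1},\dots,W_k]\bigr)$$
and to average the bound over $S$.

By Cauchy's estimates, $|q_s|\le C^s\|q\|_\Gamma$. Together with (\ref{mom}), this gives $\|K\|_{L_{2\mu}}\le\exp(O(\log^2n))$. By (\ref{op}), the event $\|S-\Sigma\|_\infty>\bar g/16$ has probability at most $e^{-cn}$. Its contribution to every norm in question is therefore exponentially small.

Fix $S$ outside this event. By (\ref{neumann}) and (\ref{der}),
\begin{equation}\label{K}
K=\oint\!\!\oint q(z)q(z')\sum_{w,\pi}\frac{(n)_j}{n^s}\tr\bigl(G_SW_{w_1}G_S\cdots W_{w_s}G_S\cdot GW_{\pi_1}G\cdots W_{\pi_l}G\bigr)\,dz\,dz'.
\end{equation}
Here $G_S=G_S(z)$ and $G=G(z')$. The word $w$ has length $s\le d$ and uses exactly the letters $1,\dots,j$, and $\pi$ is an ordering of $j+1,\dots,k$. If $j=0$, then $w$ is empty and there is a single factor $G_S$.

For $k\ge2$ we cut the trace into chains in two ways. First, move the resolvents that precede the first $W$ to the end of the product. The product then ends with an operator $A$ that is the same for all $w,\pi$. Evaluate the trace in the basis $(e_i)$. Each $i$ gives a multiple of a sum as in Lemma \ref{lem:chain}, with end vectors $e_i$ and $Ae_i$. Since
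$$\sum_i\|\Sigma^{1/2}e_i\|\,\|\Sigma^{1/2}Ae_i\|\le\rr\|A\|_\infty\lesssim\rr,$$
the sum in (\ref{K}) obeys the norm bounds of that lemma multiplied by $C\rr$. This proves Claim 3 for $k\ge2$. The case $k=1$ follows from (\ref{mom}).

Now let $q=p$, and write $p(z')=\chi(z')+(p-\chi)(z')$. The second part is covered by the bound just proved, because $\eta\rr\le n^{-4}$. In the first part, put $G^\perp=G(I-P)$. The product $G^\perp W_{\pi_1}G^\perp\cdots W_{\pi_l}G^\perp$ is holomorphic inside $\Gamma_1$, so it integrates to zero. Subtracting it and telescoping leaves $l+1$ terms. In each of them, the resolvent in one fixed position is replaced by
$$GP=\sum_{i\in\Delta}(z'-\sigma_i)^{-1}e_i\otimes e_i .$$
Cutting the trace at this position gives $(l+1)m$ sums as in Lemma \ref{lem:chain}, with bounded end vectors. This proves Claim 1.

For Claim 2, Lemma \ref{lem:poly} and the above bound for the exceptional event give $\|M-\E\hat P\|_\infty\lesssim\eta$. Hence $\|M-P\|_\infty\lesssim\sqrt\eps$. By (\ref{der}),
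\begin{equation}\label{pZ}
\|p'(\Sigma)[H_i]-Z(X_i)\|_1\lesssim\eta(\|X_i\|^2+\rr).
\end{equation}
These bounds prove the assertion about $\gamma_{0,1}$.

In $\gamma_{0,2}$, write $M=P+(M-P)$. The proof of Claim 1, with $M-P$ in place of $\oint p\,G_S\,dz$, bounds the second part by $C\sqrt\eps\,\bb$. By (\ref{proj}), the first part is $-h$ up to an error $C\eta\rr\bb$.

In $\gamma_{1,1}$, the terms of (\ref{K}) with $s\ge2$ have $s-1$ loops. By (\ref{single}) they contribute at most $C\eps\bb$. In the term with $s=1$, replacing $G_S(z)$ by $G(z)$ costs at most $C\bb\,\E\|S-\Sigma\|_\infty\lesssim\sqrt\eps\,\bb$. What remains after centering is $\ip{p'(\Sigma)[H_1]}{p'(\Sigma)[H_2]}$. By (\ref{pZ}), this differs from $h$ by $O(n^{-3})$ in $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loss}]
Take $q=p$ in Lemma \ref{lem:exp}. Then $\psi_1=\gamma_{0,1}$ and
$$\psi_2(x,y)=\gamma_{0,2}(x,y)+\gamma_{1,1}(x,y)+\gamma_{1,1}(y,x),$$
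so $\|\psi_2-h\|_{L_2}\lesssim\sqrt\eps\,\bb$. In general, $\psi_k$ is a sum of fewer than $2^k$ kernels $\gamma_{j,l}$. By (\ref{k1}), the variance of the $k$-th term of $D_p$ satisfies
\begin{equation}\label{tail}
\frac{\|\psi_k\|_{L_2}^2}{k!\,(n)_k}\le C^k\eps^{k-2}\frac{\bb^2}{n^2},\qquad k\ge2.
\end{equation}
Put
$$\xi=\frac2n\sum_i\ell(X_i)+\frac2{(n)_2}\sum_{i<j}h(X_i,X_j).$$
Then $\E\xi^2=(1+O(1/n))v_n^2$. Since $\bb/n\lesssim v_n$ by Lemma \ref{lem:lh}, we obtain
\begin{equation}\label{lead}
\|2D_p-\xi\|_{L_2}\lesssim\sqrt\eps\,v_n,\qquad V_n:=4\E D_p^2=(1+O(\sqrt\eps))\,v_n^2\asymp v_n^2 .
\end{equation}
In the same way, Claim 3 of Theorem \ref{th:kernel} gives $\E D_q^2\lesssim n$ for $\|q\|_\Gamma\le1$. As $D_q$ is quadratic in $q$, Lemma \ref{lem:poly} implies
\begin{equation}\label{reduce}
\|(T-\hat T-2D_p)1_\Omega\|_{L_2}\lesssim n^{-3}.
\end{equation}
The theorem follows from (\ref{lead}), (\ref{reduce}) and Lemma \ref{lem:lh}.
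\end{proof}

\section{Data-driven normal approximation of the loss}

When $\bb^2\asymp n$, the bound (\ref{tail}) for each fixed $k$ is of the same order as for $k=2$. We therefore estimate the whole variance of $D_q$. The map
$$V_q(F)=4\,\E_F\bigl(\hat R_q-\ip{q(\hat\Sigma)}{q(\Sigma_F)}\bigr)^2$$
is a polynomial functional of degree at most $4\deg q$, as one sees by expanding the square. Define
$$\hat V_q=U[V_q],\qquad\hat V:=\hat V_{\hat p}.$$

\begin{theorem}\label{th:normal}
Suppose that Assumption \ref{ass} holds, $\rr\le c_0n$ and $\bb\to\infty$. Then (\ref{main}) holds. In particular, for each $\alpha\in(0,1)$ the ball
$$\bigl\{A:\ \|\hat P-A\|_2^2\le\hat T+\Phi^{-1}(1-\alpha)\,|\hat V|^{1/2}\bigr\}$$
contains $P$ with probability tending to $1-\alpha$.
\end{theorem}

We first show that the normalization is consistent.

\begin{theorem}\label{th:var}
Under the conditions of Theorem \ref{th:normal}, $\hat V/V_n\to1$ in probability.
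\end{theorem}

\begin{proof}
We compare $\hat V_q$ with an estimator based on sample splitting. Let $\nu_i=\delta_{Y_i}-\delta_{Y_i'}$, where the $Y_i,Y_i'$ are independent with law $F$. Then $\psi_k(F)[\nu_1,\dots,\nu_k]$ is a signed sum of $2^k$ orthogonal copies of the canonical kernel $\psi_k$. By Lemma \ref{lem:exp}, for every $F$,
$$
V_q(F)=\sum_kc_k\,\E\,\psi_k(F)[\nu_1,\dots,\nu_k]^2,\qquad c_k=\frac4{2^kk!\,(n)_k}.
$$
Let $N=\lfloor n/4\rfloor$. From two disjoint groups of $N$ observations, form the $U$-statistics $\hat\psi_k^{1}$ and $\hat\psi_k^{2}$ of the functional $F\mapsto\psi_k(F)[\nu_1,\dots,\nu_k]$. Use $2N$ other observations to form $\nu_1,\dots,\nu_N$. Put
$$\tilde V_q=\sum_kc_k\Ave_{|I|=k}\hat\psi_k^{1}[\nu_I]\,\hat\psi_k^{2}[\nu_I].$$
This is unbiased for $V_q(F)$ under every $F$. Its average over permutations of the sample is therefore $\hat V_q$. By Jensen's inequality,
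$$\E|\hat V_q|\le\E|\tilde V_q|,\qquad\E|\hat V_p-V_n|\le\E|\tilde V_p-V_n|.$$

Expand $\hat\psi_k^{a}$, $a=1,2$, by (\ref{hoef}). The term of order $t\ge0$ has a kernel $\psi_{k,t}$, depending on $k$ pairs and on $t$ observations from group $a$. By Leibniz's rule, $\psi_{k,t}$ is a signed sum of at most $4^{k+t}$ kernels $\gamma_{j,l}$ with $j+l=k+t$ and $l\ge1$. Each of them is evaluated at one point from every pair and at the $t$ observations. Claim 3 of Theorem \ref{th:kernel} and the Cauchy--Schwarz inequality give, for $\|q\|_\Gamma\le1$,
$$\E|\tilde V_q|\le\sum_{k,t}\frac{c_k\|\psi_{k,t}\|_{L_2}^2}{t!\,(N)_t}\le n\sum_{k,t}C^{k+t}\eps^{k+t-1}\lesssim n .$$
Since $\hat V_q$ is quartic in $q$, Lemma \ref{lem:poly} shows that $\hat V-\hat V_p=O_\PP(n^{-3})=o_\PP(V_n)$. It remains to prove that $\tilde V_p/V_n\to1$ in $L_1$.

Take $q=p$, and let $\varphi^a_{k,t}$ be the term of order $t$ in $(c_k/V_n)^{1/2}\hat\psi_k^a$. Then
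\begin{equation}\label{series}
\frac{\tilde V_p}{V_n}=\sum_{k,t,t'}\Ave_{|I|=k}\varphi^1_{k,t}[\nu_I]\,\varphi^2_{k,t'}[\nu_I].
\end{equation}
We have $\|\varphi^a_{1,0}\|_{L_2}\le1$. For $k+t\ge2$, (\ref{k1}) and $V_n\gtrsim\bb^2/n^2$ give $\|\varphi^a_{k,t}\|_{L_2}^2\le C^{k+t}\eps^{k+t-2}$. Thus (\ref{series}) is summable in $L_1$ uniformly in $n$. It suffices to show that each fixed term, minus its expectation, tends to zero in $L_1$.

Fix $k,t,t'$. Given $\nu=(\nu_1,\dots,\nu_k)$, the two factors are independent, and
$$
\E\bigl((\varphi^a_{k,t})^2\mid\nu\bigr)=\beta_{k,t}\int\psi_{k,t}^2\,dF^{\otimes t},\qquad
\beta_{k,t}=\frac{c_k}{V_n\,t!\,(N)_t}=O(n^{2-k-t}\bb^{-2}).
$$
This conditional moment is bounded in $L_2$. For $k+t\ge2$, this follows from (\ref{k2}) with $\mu=4$ and $\bb^2\le n$. For $(k,t)=(1,0)$, it follows from Lemma \ref{lem:lh}, Claim 2 of Theorem \ref{th:kernel} and $nV_n\gtrsim\|\ell\|_{L_2}^2+1/n$. Hence $\varphi^1_{k,t}\varphi^2_{k,t'}$ is bounded in $L_2$.

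Conditionally on the two groups, the average in (\ref{series}) is a $U$-statistic of order $k$. It therefore differs by $O(n^{-1/2})$ in $L_2$ from $\E_\nu\varphi^1_{k,t}\varphi^2_{k,t'}$, where $\E_\nu$ integrates over $\nu$ only. If $t=t'=0$, this quantity is deterministic. If, say, $t\ge1$, condition on the second group. The quantity is then a canonical $U$-statistic of order $t$ in the first group, and
$$
\E\bigl(\E_\nu\varphi^1_{k,t}\varphi^2_{k,t'}\bigr)^2\le\beta_{k,t}\,O\bigl(\bb^{2(k+t)-5/2}\bigr)\,\|\varphi^2_{k,t'}\|_{L_2}^2=O(\bb^{-1/2})\to0 .
$$
Here we applied the bound on $\|\cdot\|_*$ in (\ref{k2}) to the split between the pairs and the $t$ observations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
By (\ref{reduce}) and Theorem \ref{th:var}, it suffices to show that $2D_p/\sqrt{V_n}\Rightarrow N(0,1)$. By Lemma \ref{lem:exp},
$$
\frac{2D_p}{\sqrt{V_n}}=\sum_kn^{-k/2}\sum_{|I|=k}f_k(X_I),\qquad f_k=\frac{2n^{k/2}}{(n)_k\sqrt{V_n}}\,\psi_k .
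$$
Lemma \ref{lem:lh} and Claim 2 of Theorem \ref{th:kernel} give $\|f_1\|_{L_\mu}=O(1)$. For fixed $k\ge2$, (\ref{k2}) gives
$$\|f_k\|_{L_\mu}=O\bigl((\bb^2/n)^{(k-2)/2}\bigr)=O(1),\qquad\|f_k\|_*=O(\bb^{-1/4})\to0 .$$
Along a subsequence, the variance of the sum over $k\le K$ converges for every $K$. By Lemma \ref{lem:mom}, each such sum has a normal limit. By (\ref{tail}), the rest of the series has variance at most $C2^{-K}$, uniformly in $n$. The total variance is $1$, so letting $K\to\infty$ gives the limit $N(0,1)$. Every subsequence has a further subsequence of this kind, which completes the proof.
\end{proof}

\section{Bootstrap approximation of the loss}

If $\bb$ stays bounded, as is typical in functional PCA, $T-\hat T$ need not be asymptotically normal. For $\rr=o(n)$ we can estimate its law directly. Let $U_{-i}$ and $U_{-ij}$ denote $U$-statistics computed without the indicated observations. Define
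$$
\hat\ell_i=U_{-i}\bigl[F\mapsto\ip{M(F)}{q'(\Sigma_F)[W_i]}\bigr],\qquad
\hat h_{ij}=-U_{-ij}\bigl[F\mapsto\ip{M(F)}{q''(\Sigma_F)[W_i,W_j]}\bigr].
$$
With independent symmetric random signs $\omega_i$, put
$$\xi^*_q=\frac2n\sum_i\omega_i\hat\ell_i+\frac2{(n)_2}\sum_{i<j}\omega_i\omega_j\hat h_{ij}.$$
Write $\PP^*$ and $\E^*$ for probability and expectation given the data. Let $\hat z_\alpha$ be the $(1-\alpha)$-quantile of $\xi^*_{\hat p}$ under $\PP^*$.

\begin{theorem}\label{th:boot}
Suppose that Assumption \ref{ass} holds and $\rr=o(n)$. Then
$$\sup_{x\in\mathbb R}\bigl|\PP\{T-\hat T\le x\}-\PP^*\{\xi^*_{\hat p}\le x\}\bigr|\to0\quad\text{in probability}.$$
For each $\alpha\in(0,1)$, we have $\hat z_\alpha=O_\PP(v_n)$ and $\PP\{\|\hat P-P\|_2^2\le\hat T+\hat z_\alpha\}\to1-\alpha$.
\end{theorem}

Random multipliers for degenerate $U$-statistics were studied in \cite{DeMi}. The use of two independent sets of signs in the proof goes back to Hoeffding \cite{Hoeffding}.

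\begin{proof}
Here $\eps\to0$. By (\ref{lead}) and (\ref{reduce}), $T-\hat T=\xi+o_\PP(v_n)$.

Apply (\ref{hoef}) to $\hat\ell_i$ and $\hat h_{ij}$. The kernel of order $t$ is a sum of $2^t$ kernels from Theorem \ref{th:kernel}, with $t+1$ and $t+2$ variables respectively, in which the omitted observations are not centered. Claim 3 of that theorem gives $\E(\xi^*_q)^2\lesssim n$ for $\|q\|_\Gamma\le1$. By Lemma \ref{lem:poly}, we may therefore replace $\hat p$ by $p$.

For $q=p$, the terms of order zero are $\gamma_{0,1}$ and $-\gamma_{0,2}$. The first order kernel of $\hat\ell_i$ is $\gamma_{1,1}+\gamma_{0,2}$, whose norm is $\lesssim\sqrt\eps\,\bb$ by Claim 2. Bounding the other terms by (\ref{k1}), we get
$$
\E(\hat\ell_i-\ell(X_i))^2\lesssim\frac{\eps\bb^2}n,\qquad\E(\hat h_{ij}-h(X_i,X_j))^2\lesssim\eps\bb^2 .
$$
Let $\xi^\omega$ be defined like $\xi^*_p$, with the true $\ell$ and $h$. By orthogonality of the products of signs, $\|\xi^*_p-\xi^\omega\|_{L_2}\lesssim\sqrt\eps\,v_n$. It remains to compare the law of $\xi$ with the conditional law of $\xi^\omega$.

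Let $\omega'$ be an independent copy of $\omega$. By Lemma \ref{lem:lh}, Lemma \ref{lem:mom} applies to $\xi/v_n$, $\xi^\omega/v_n$ and $\xi^{\omega'}/v_n$, with $Y_i=(X_i,\omega_i,\omega_i')$. Let $Q_n$ be the Gaussian counterpart of $\xi/v_n$. The maps $f\mapsto\omega_1f$ and $f\mapsto\omega_1'f$ are isometries of $L_2(F)$ with orthogonal ranges. Hence the Gaussian counterparts of $\xi^\omega/v_n$ and $\xi^{\omega'}/v_n$ are independent copies of $Q_n$. For every fixed integer $s\ge1$, it follows that
$$
\E(\xi/v_n)^s-\E Q_n^s\to0,\qquad\E\bigl(\E^*(\xi^\omega/v_n)^s-\E Q_n^s\bigr)^2\to0 .
$$

The variable $Q_n$ is a centered Gaussian polynomial of degree two whose variance tends to $1$. It has uniformly exponential tails. By the Carbery--Wright inequality \cite{CW}, $\sup_x\PP\{|Q_n-x|\le\delta\}\lesssim\sqrt\delta$. So every subsequence has a further subsequence along which $Q_n$ converges, with all moments, to a continuous law that is determined by its moments.

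Along such a subsequence, the law of $\xi/v_n$ converges to this limit, and so does the conditional law of $\xi^\omega/v_n$, in probability. Since the limit is continuous, the distribution functions converge uniformly. This proves the first assertion, and tightness gives $\hat z_\alpha=O_\PP(v_n)$. It also shows that the bootstrap distribution function and its left limit, evaluated at $T-\hat T$, are asymptotically uniform on $[0,1]$. The statement on coverage follows.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{1.} Suppose that $F$ is invariant under the reflection $2P-I$, as Gaussian and elliptical laws are. Then $\E\hat P$ commutes with $P$, so $\ell=0$ and $v_n=B/n$. For Gaussian data,
$$B^2=8\sum_{j\in\Delta}\sum_{i\notin\Delta}\frac{\sigma_i^2\sigma_j^2}{(\sigma_i-\sigma_j)^4},$$
which is the parameter $B_r^2(\Sigma)$ of \cite{KL}. If $\rr=o(n)$ and $B\to\infty$, then (\ref{lead}) and Theorems \ref{th:normal} and \ref{th:var} give
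$$\frac nB\bigl(\|\hat P-P\|_2^2-\hat T\bigr)\Rightarrow N(0,1),\qquad\frac{n^2\hat V}{B^2}\to1\ \text{ in probability}.$$
The gain over (\ref{KLcond}) can be large even for Gaussian data. If $\sigma_j=j^{-1/2}$ for $j\le N$, with $N\to\infty$, and $\Delta=\{1\}$, then (\ref{KLcond}) requires $N=o(n\log n)$. Theorem \ref{th:normal} allows $N\le cn^2$.

\medskip
\noindent\textbf{2.} The rate in Theorem \ref{th:loss} is optimal already in the Gaussian spiked model. Let $X\sim N(0,I+\vartheta\otimes\vartheta)$ in $\mathbb R^N$, where $\vartheta$ is an unknown unit vector, and let $\Delta=\{1\}$. Here $v_n\asymp\sqrt\rr/n\asymp\sqrt N/n$.

\begin{proposition}\label{pr:lower}
There is an absolute constant $c>0$ such that, for $3\le N\le cn$ and every statistic $T'$,
$$\sup_\vartheta\PP_\vartheta\bigl\{|T'-T|\ge c\sqrt N/n\bigr\}\ge1/2 .$$
\end{proposition}

\begin{proof}
Give $\vartheta$ the uniform prior. The posterior density is proportional to $\exp(n\ip{\hat\Sigma\vartheta}\vartheta/4)$. Write $\vartheta=\pm\sqrt{1-s}\,\hat\vartheta+\sqrt s\,u$, where $\hat\vartheta$ is the top eigenvector of $\hat\Sigma$ and $u\perp\hat\vartheta$ is a unit vector. Then $T=2s$. Given the data and $u$, the density of $s$ on $(0,1)$ is proportional to
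$$s^{(N-3)/2}e^{-nas}(1-s)^{-1/2},\qquad a=\bigl(\hat\sigma_1-\ip{\hat\Sigma u}u\bigr)/4 .$$
On the observable event $\mathcal E=\{\hat\sigma_1-\hat\sigma_2\ge1/2,\ \hat\sigma_1-\hat\sigma_N\le3/2\}$ we have $1/8\le a\le3/8$. The Gamma density with shape $(N-1)/2$ and rate $na$ is then bounded by $Cn/\sqrt N$, and it gives mass at least $1/2$ to $(0,1)$. So on $\mathcal E$ the conditional density of $s$ is at most $Cn/\sqrt N$ on $(0,1/2]$.

By (\ref{op}) and the Davis--Kahan inequality, $\mathcal E\cap\{s\le1/2\}$ has probability at least $3/4$ if $c$ is small. Hence the Bayes probability of $|T'-T|<c\sqrt N/n$ is at most $Cc+1/4\le1/2$.
\end{proof}

\noindent\textbf{3.} The results have several limitations. The constant $c_0$ is small, so they do not reach the threshold at which PCA loses all correlation with $P$ \cite{Paul}. Theorems \ref{th:normal} and \ref{th:boot} give no rate of convergence. If $\rr\asymp n$ and $\bb$ is bounded, Theorem \ref{th:loss} applies, but we do not obtain exact coverage. Heavy tails, vanishing relative gaps and growing $m$, which \cite{JW} treats in lower effective dimension, are not covered. Finally, the constants in the construction have not been optimized, and $\hat T$ and $\hat V$, as written, are sums of $n^{O(\log n)}$ terms. A practical implementation remains to be developed.

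\end{document}
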